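\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\A{{\mathcal A}}
\newcommand\DD{{\mathcal D}}
\newcommand\OO{{\mathcal O}}
\newcommand\FF{{\mathcal F}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\spec}{sp}
\newcommand\mat[4]{\left[\begin{matrix}#1&#2\\#3&#4\end{matrix}\right]}
\newcommand\smat[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\begin{document}

\title{Waring Constants of Matrix Algebras and Simple Algebras}
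\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every matrix in the span of the image of a noncommutative polynomial in $M_n(\C)$ is a linear combination of four matrices from the image. We determine exactly when three suffice, and compute the Waring constant of $M_n(\C)$ for all $n$ not divisible by $8$. The Bre\v sar--\v Semrl theorem on sums of two differences is extended to all infinite fields, and to noncentral elements of all finite-dimensional simple algebras over them other than division algebras. For division algebras it fails.
\end{abstract}
\maketitle

\section{Introduction}

Waring type problems ask how many values of a given expression are needed to represent every element of an algebraic structure. The prototype is Hilbert's theorem on sums of $k$th powers. A modern instance is the theorem of Larsen, Shalev, and Tiep \cite{LST} that two values of a nontrivial word suffice in all large finite non-abelian simple groups. This paper is about the version for polynomials on finite-dimensional simple algebras, introduced by Bre\v sar \cite{B}.

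Let $F$ be a field, let $f$ belong to the free algebra $F\langle\mathcal X\rangle$ on $\mathcal X=\{X_1,X_2,\dots\}$, and let $f(\A)$ be the set of values of $f$ on an $F$-algebra $\A$. We call $f$ {\em noncentral} on $\A$ if it is neither an identity nor a central polynomial of $\A$, and {\em $2$-central} if it is noncentral while $f^2$ is central. Following \cite{BM}, the {\em width} $W_{f,\A}$ is the least $N\ge1$ such that every element of $\spn f(\A)$ is a linear combination of $N$ elements of $f(\A)$. The {\em Waring constant} of $\A$ is $W_\A=\sup_f W_{f,\A}$.

Bre\v sar and \v Semrl \cite[Theorem 1.1]{BS} proved that if $f$ is noncentral on $\A=M_n(\C)$, then each trace zero matrix has the form
\begin{equation}\label{four}
A_1-A_2+A_3-A_4,\qquad A_i\in f(\A).
\end{equation}
It follows that $W_\A\le5$. They asked whether three values suffice for trace zero matrices, whether the bound $5$ can be lowered, and whether their theorem holds for other infinite fields and other simple algebras \cite[Questions 4.4, 4.6, 4.7]{BS}. Later work treats the case where $n$ is large compared with the degree of $f$. Then trace zero matrices need only three values \cite{BS2}, and in fact only two \cite{BV}. For arbitrary $f$, the recent survey \cite{BM} still gives the bound $5$ and lists the computation of $W_{M_n(\C)}$ as an open problem.

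Our first two theorems answer the first two questions.

\begin{theorem}\label{main}
Let $F$ be an algebraically closed field of characteristic $0$, let $f$ be noncentral on $\A=M_n(F)$, and let $d$ be the largest number of distinct eigenvalues of a matrix in $f(\A)$. Then $d\ge2$, and the following hold.
\begin{enumerate}
\item[{\rm (a)}] If $d\ge3$ or $n\le6$, then $W_{f,\A}\le3$. If $d\ge3$ and $\alpha_1,\alpha_2,\alpha_3$ are nonzero scalars with sum $0$, then every trace zero matrix equals $\alpha_1A_1+\alpha_2A_2+\alpha_3A_3$ for some $A_i\in f(\A)$.
\item[{\rm (b)}] If $d=2$ and $n>6$, then $W_{f,\A}=4$, and the trace zero matrix $\diag(1,\dots,1,1-n)$ requires four values.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
Let $F$ be an algebraically closed field of characteristic $0$. Then
$$
W_{M_n(F)}=\begin{cases}
2&\text{if $n=2$,}\\
3&\text{if $n\ge3$ is odd, or $n\in\{4,6\}$,}\\
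4&\text{if $n\ge10$ is even and not divisible by $8$.}
\end{cases}
$$
If $8$ divides $n$, then $W_{M_n(F)}$ is $4$ if $M_n(F)$ has a $2$-central polynomial, and $3$ otherwise.
\end{theorem}

It is known that $2$-central polynomials exist when $n=2q$ or $n=4q$ with $q$ odd. Their existence for $8\mid n$ is an open problem on division algebras, which we do not solve. See \cite[Section 2]{KMR} for both statements.

We turn to the third question. For infinite fields of characteristic not $2$, \cite[Theorem 3.12]{B} represents commutators in matrix algebras by a four-digit number of differences. We show that two differences are enough, in every characteristic.

\begin{theorem}\label{main3}
Let $F$ be an infinite field, let $D$ be a finite-dimensional central division $F$-algebra, and let $f$ be noncentral on $\A=M_r(D)$, $r\ge2$. Then every noncentral element of $\A$ of reduced trace zero has the form \eqref{four}. If ${\rm char}\,F$ does not divide the degree of $D$, in particular if $\A=M_r(F)$, then so does every central element of reduced trace zero.
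\end{theorem}

Finite fields have to be excluded, as is observed in \cite{BS} using \cite{C}. So does the case $r=1$, even if one only wishes to represent commutators, as in \cite[Question 4.7]{BS}.

\begin{theorem}\label{main4}
There are a field $F\supseteq\C$, a central division $F$-algebra $D$ of degree $18$, a polynomial $f\in\C\langle\mathcal X\rangle$ noncentral on $D$, and a commutator in $D$ that is not an $F$-linear combination of four elements of $f(D)$.
\end{theorem}

Theorems \ref{main} and \ref{main2} are proved in Section \ref{s2}, Theorem \ref{main3} in Section \ref{s3}, and Theorem \ref{main4} in Section \ref{s4}. Section \ref{s5} contains a complement and the questions that remain.

\section{Proofs of Theorems \ref{main} and \ref{main2}}\label{s2}

The first lemma is needed again in the next section, so we state it over a division algebra. Matrices act on the right $D$-space $V=D^r$.

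\begin{lemma}\label{pairs}
Let $D$ be a central division algebra over an infinite field $F$, let $B\in M_r(D)$, and let $2k\le r$. If $\rank(B-\lambda I)\ge k$ for all $\lambda\in F$, then there are $w_1,\dots,w_k\in V$ such that $w_1,\dots,w_k,Bw_1,\dots,Bw_k$ are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $l<k$ such vectors have been found. Let $W$ be their span and let $U=W\oplus BW$, so that $\dim V/U\ge2$. If some $v$ and $Bv$ are independent modulo $U$, we adjoin $v$.

Otherwise, $Bv\in v\lambda_v+U$ for each $v\notin U$, with $\lambda_v\in D$. Considering $v+v'$, we get $\lambda_v=\lambda_{v'}$ whenever $v,v'$ are independent modulo $U$. Hence $\lambda_v=\lambda$ is constant, and comparing $v$ with its multiples gives $\lambda\in F$. Replacing $B$ by $B-\lambda I$, we may thus assume that $BV\subseteq U$.

Since $\rank B>l$, there is a $v\notin U$ with $Bv\notin BW$. After subtracting a vector of $W$ from $v$ and changing the basis of $W$, we have $Bv=w_1$. Take $v'\notin U+vD$ and let $c$ be the coefficient of $Bw_1$ in $Bv'\in U$. Choose $0\ne\varepsilon\in F$ with $1+c\varepsilon\ne0$. The $l+1$ vectors $v,w_1+v'\varepsilon,w_2,\dots,w_l$ and their images span $U+vD+v'D$, which has dimension $2l+2$.
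\end{proof}

For the rest of this section, $F$ is algebraically closed of characteristic $0$. We use two classical facts. A nonscalar matrix is similar to a matrix with any prescribed diagonal having the right sum \cite{Fi}, and a trace zero matrix is a commutator \cite{Sh}.

The next proof passes to orthogonal complements, as is done in \cite[Section 2]{BS}. The use of flags is familiar from the Deligne--Simpson problem \cite{CB}.

\begin{lemma}\label{flags}
Let $n=dm$, $d\ge2$, and let $B\in M_n(F)$ be diagonalizable with $d$ distinct eigenvalues, each of multiplicity $m$. Put $k=3$ if $d\ge3$, and $k=4$ if $d=2$. If $\alpha_1,\dots,\alpha_k$ are nonzero scalars and $\tr T=(\alpha_1+\dots+\alpha_k)\tr B$, then $T=\sum_i\alpha_iB_i$ with each $B_i$ similar to $B$.
\end{lemma}

\begin{proof}
For $j=1,\dots,m$ we choose complete flags $\FF_{1j},\dots,\FF_{kj}$ in $F^d$. The first is the standard flag and the second is the opposite flag. The line of $\FF_{3j}$ is spanned by $(1,\dots,1)$. If $d\ge3$, we take the hyperplanes of $\FF_{31},\dots,\FF_{3m}$ to be distinct. If $d=2$, we take the lines of $\FF_{41},\dots,\FF_{4m}$ to be distinct. A linear map that sends $\FF_{ij}$ into $\FF_{il}$ for every $i$ is diagonal and has $(1,\dots,1)$ as an eigenvector. It is therefore scalar, and it is zero if $j\ne l$.

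Let $\FF_i=\bigoplus_j\FF_{ij}$, a flag in $F^n=(F^d)^m$ with $d$ quotients of dimension $m$. Let $\mathcal P_i$ be the algebra of matrices preserving $\FF_i$, and let $\mathcal N_i$ be its ideal of matrices acting as zero on all the quotients. For the form $\tr(XY)$ we have $\mathcal N_i^\perp=\mathcal P_i$. By the first paragraph, $\bigcap_i\mathcal P_i$ consists of the matrices $c_1I_d\oplus\dots\oplus c_mI_d$. Hence $\sum_i\mathcal N_i$ consists of all matrices whose $m$ diagonal $d\times d$ blocks have trace zero.

Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $B$. Choose a block diagonal $C_i\in\mathcal P_i$ that acts as $\lambda_h$ on the $h$th quotient of $\FF_i$, for every $h$. All matrices in $C_i+\mathcal N_i$ are similar to $B$. We may assume that the diagonal of $T$ is constant. Then $T-\sum_i\alpha_iC_i\in\sum_i\mathcal N_i$, and the lemma follows.
\end{proof}

The next two lemmas locate the threshold $n=6$. The first is related to the theorem of Wang and Wu \cite{WW} that not all trace zero matrices are sums of three square-zero matrices.

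\begin{lemma}\label{lower}
Suppose that $T=\diag(1,\dots,1,1-n)$ equals $G_1+G_2+G_3$, where $\tr G_i=0$ and $G_i^2=\beta_iI$ with $\beta_i\in F$. Then $n\le6$.
\end{lemma}

\begin{proof}
Write $T=I-R$ and let $v$ span the range of $R$. Squaring $G_3=I-G_1-G_2-R$ shows that, for every vector $\xi$,
$$
(G_1G_2+G_2G_1)\xi\in\spn\{\xi,G_1\xi,G_2\xi,v,G_1v,G_2v\}.
$$
Apply this to $\xi=v$ and $\xi=G_2v$. It follows that the smallest subspace $U$ containing $v$ and invariant under all the $G_i$ is
\begin{equation}\label{U}
U=\spn\{v,G_iv,G_jv,G_iG_jv\}
\end{equation}
with $(i,j)=(1,2)$. By symmetry, \eqref{U} holds whenever $i\ne j$. Put $u=\dim U$ and $t_i=\tr(G_i|_U)$. Then
\begin{equation}\label{traces}
t_1+t_2+t_3=u-n.
\end{equation}
If $u=4$, then $G_i|_U$ has zero diagonal in the basis \eqref{U}, and so $n=4$. We may therefore assume that $u\le3$ and $n>u$.

On $F^n/U$ we have $G_1+G_2+G_3=I$, and the $G_i$ generate an algebra spanned by $I,G_1,G_2,G_1G_2$. The composition factors of this module thus have dimension at most $2$. On a factor of dimension $2$ no $G_i$ is scalar, as otherwise the $G_i$ would commute there. All three would then have trace zero on this factor, which is impossible since their sum is $I$. So there are $n-u$ factors of dimension $1$. Each gives a triple $(x_1,x_2,x_3)$ with $x_i^2=\beta_i$ and $x_1+x_2+x_3=1$.

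Suppose that, for some $i$, all the triples have the same nonzero $i$th entry. A nonzero eigenvalue of $G_i$ has multiplicity $\frac n2$, so $n-u\le\frac n2$ and $n\le6$.

Suppose that there is no such $i$. Then the triples are not all equal. Two different triples differ in exactly two positions, and their remaining entry is $1$. Thus a given triple has an entry $1$, say in position $i$. Comparing it with a triple that differs from it in position $i$, we find a second entry $1$. It is therefore a permutation of $(1,1,-1)$, and all the $G_i$ are involutions. By \eqref{U}, none of them is scalar on $U$ if $u=3$, and at most one is if $u=2$. In every case $|t_1|+|t_2|+|t_3|\le3$, and \eqref{traces} gives $n\le6$.
\end{proof}

\begin{lemma}\label{small}
If $n\in\{2,4,6\}$, then every trace zero $T\in M_n(F)$ equals $b(H_1+H_2+H_3)$, where $0\ne b\in F$, $H_i^2=I$, and $\tr H_i=0$.
\end{lemma}

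\begin{proof}
Call a matrix {\em balanced} if it is similar to a matrix $\smat XYZ{-X}$ with square blocks. Direct sums of balanced matrices are balanced. Balanced matrices have the required form, since
$$
\mat XYZ{-X}=\mat X{I-X^2}I{-X}+\mat I{Y-I+X^2}0{-I}+\mat{-I}0{Z-I}I.
$$
If $\rank(T-\lambda I)\ge\frac n2$ for all $\lambda$, then $T$ is balanced. Indeed, by Lemma \ref{pairs} it is similar to $\smat0*IC$ with $\tr C=0$. Write $C=PQ-QP$, where we may take $P$ invertible. Conjugation by $\smat I{PQ}0I$ turns the diagonal blocks into $PQ$ and $-QP$, and $PQ$ is similar to $QP$.

Now let $s=\rank(T-\lambda I)<\frac n2$ for some $\lambda$. If $\lambda=0$, then $T$ is similar to $T_0\oplus0$ with $T_0$ of size $2s$ and rank $s$. The preceding paragraph applies to $T_0$, so $T$ is balanced. Otherwise we may scale $T$ so that $\lambda=1$, and then $n\ne2$. If $n=4$, then $T$ is similar to
$$
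\diag(1,1,-1,-1)+\diag(1,-1,1,-1)+\diag(-1,1,1,-1).
$$
If $n=6$, then $T-I$ has rank at most $2$ and is not nilpotent. Its Jordan form shows that $T$ is similar to $I_3\oplus T_0$, with $T_0$ nonscalar of trace $-3$. We may assume that all diagonal entries of $P=\frac12(T_0+3I)$ equal $1$. If $E_{ii}$ are the diagonal matrix units, then the $E_{ii}P$ are rank one idempotents with sum $P$. Take $H_i=(I-2E_{ii})\oplus(2E_{ii}P-I)$.
\end{proof}

We recall Amitsur's theorem \cite[Section 3.2]{R}, which is valid over every infinite field. The algebra of generic $n\times n$ matrices is a domain, and its ring of central quotients ${\rm UD}_n$ is a division algebra of degree $n$ over its center $Z$. The reduced characteristic polynomial of an element of ${\rm UD}_n$ is its characteristic polynomial as a matrix. Note that each element of ${\rm UD}_n$ becomes a polynomial when multiplied by a suitable central polynomial.

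\begin{proof}[Proof of Theorem \ref{main}]
Let $P$ be the minimal polynomial of $f\in{\rm UD}_n$ over $Z$. It is separable, of degree at least $2$, and the characteristic polynomial of $f$ is a power $P^m$. By Gauss's lemma, the coefficients of $P$ are polynomials in the entries of the generic matrices. Each value $f(a)$ is therefore annihilated by the specialization $P_a$ and has characteristic polynomial $P_a^m$. Hence $d=\deg P\ge2$ and $n=dm$. Moreover, $f(a)$ is as in Lemma \ref{flags} whenever the discriminant of $P_a$ is nonzero.

Choose such a value $B$. By Zariski density, we can take $\tr B\ne0$ unless all values of $f$ have trace zero. The set $f(\A)$ is closed under similarity, so Lemma \ref{flags} proves (a) for $d\ge3$. For $d=2$, it shows that $W_{f,\A}\le4$. In both cases, $\spn f(\A)$ contains all trace zero matrices.

Let $d=2$ and write $P(t)=(t-c)^2-\beta$. Then $f(a)=c(a)I+G$, where $\tr G=0$ and $G^2=\beta(a)I$. In a linear combination of values that has trace zero, the scalar parts cancel. Thus (b) follows from Lemma \ref{lower}.

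It remains to treat $d=2$ and $n\in\{2,4,6\}$. By Lemma \ref{small}, each $T\in\spn f(\A)$ can be written as $T=b(\tau I+H_1+H_2+H_3)$. Let
$$
\Omega=\{\rho\in F\,|\,\rho^2=c(a)^2/\beta(a)\text{ for some $a$ with }\beta(a)\ne0\}.
$$
All involutions of trace zero are similar, so $\rho I+H_i$ is a scalar multiple of a value of $f$ whenever $\rho\in\Omega$. It therefore suffices to write $\tau$ as a sum of three elements of $\Omega$. If $c=0$, then $\tau=0$ and $0\in\Omega$. If $c\ne0$, then $c^2/\beta$ is not constant, because $\beta$ is not a square in $Z$. Then $\Omega$ is cofinite in $F$, and we are again done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Identities and central polynomials have width $1$. A $2$-central polynomial has $d=2$. Conversely, if $f$ has $d=2$, then $n$ is even and a suitable central multiple of $f-c$ is a $2$-central polynomial. In view of Theorem \ref{main} and the existence result quoted from \cite{KMR}, it remains to prove that $W_{M_n(F)}\ge3$ for $n\ge3$, and that $W_{M_2(F)}=2$.

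Let $n\ge3$ and let $g=X_1-\frac1n\tr X_1\in{\rm UD}_n$. Choose a central polynomial $h$ such that
$$
f=h\,\tr(g^2)\bigl(\tr(g^2)\,g+\tr(g^3)\bigr)
$$
is a polynomial. It is noncentral, and it has values of nonzero trace since $n\ge3$. Its values therefore span $M_n(F)$. Every nonzero scalar multiple of a value has the form $Y+\rho(Y)I$, where
$$
\tr Y=0,\qquad \tr Y^2\ne0,\qquad \rho(Y)=\tr Y^3/\tr Y^2.
$$
Such a matrix is not scalar. As $\rho(-Y)=-\rho(Y)$, a sum of two such matrices is scalar only if it is zero. Hence $I$ is not a linear combination of two values.

Let $n=2$ and let $f$ be noncentral. Choose $B$ as in the previous proof, with eigenvalues $\lambda_1\ne\lambda_2$. Given a nonscalar $T\in\spn f(M_2(F))$, take nonzero $\alpha_1,\alpha_2$ with $\tr T=(\alpha_1+\alpha_2)\tr B$. We may assume that the diagonal entries of $T$ are $(\alpha_1+\alpha_2)\lambda_i$. Then $T=\alpha_1B_1+\alpha_2B_2$ with $B_1$ upper triangular, $B_2$ lower triangular, and both similar to $B$. Nonzero scalar matrices lie in the span only if $\tr B\ne0$. They are then multiples of the sum of $B$ and the similar matrix $(\tr B)I-B$. Finally, the width of $X_1^2$ is not $1$, since a nonzero nilpotent $2\times2$ matrix is not a square (cf.\ \cite{BM}).
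\end{proof}

\section{Proof of Theorem \ref{main3}}\label{s3}

We will derive the theorem from Theorem \ref{class}, which concerns a single similarity class. Let $F$, $D$, and $r$ be as in Theorem \ref{main3}, put $k=\lfloor r/2\rfloor$, and write $\Trd$ for the reduced trace. A condition holds for {\em generic} elements of a finite-dimensional $F$-space if it holds on a nonempty Zariski open subset. Since $F$ is infinite, finitely many such conditions can be met at once.

For a square matrix $X$ over $D$, let $\spec(X)$ be the set of roots, in the algebraic closure $\bar F$, of its minimal polynomial over $F$. If $\spec(X)\cap\spec(X')=\emptyset$, then the map $Y\mapsto XY-YX'$ is bijective. Consequently, a block triangular matrix whose diagonal blocks have disjoint spectra is similar to its block diagonal part.

Our first lemma is a variant of results in \cite{Fi} and \cite{AR}.

\begin{lemma}\label{diagonal}
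Every noncentral $T\in M_r(D)$ is similar to a matrix $(t_{ij})$ such that $t_{ii}=0$ for $i\ne2$, and $t_{ba}\ne0$ whenever $a$ is odd and $b$ is even.
\end{lemma}

\begin{proof}
By Lemma \ref{pairs}, some $v$ and $Tv$ are independent. So any given off-diagonal entry is nonzero in some conjugate of $T$, and all of them are nonzero after conjugation by a generic element. Let $a$ be odd, $b$ even, and $x\in D$. Conjugation by $I+xE_{ab}$ changes only row $a$ and column $b$, so it preserves the entries that lie in an even row and an odd column. On the diagonal, it adds $xt_{ba}$ to $t_{aa}$ and $-t_{ba}x$ to $t_{bb}$. Use the pairs $(1,b)$ to clear $t_{bb}$ for even $b>2$, and then the pairs $(a,2)$ to clear $t_{aa}$ for odd $a$.
\end{proof}

Call $u\in D$ {\em regular} if its reduced characteristic polynomial has distinct roots. Then $D=F(u)\oplus[u,D]$, and in particular $1\notin[u,D]$. For any $u\in D$, put
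$$J(u)=\mat u10{-u}.$$

\begin{lemma}\label{J}
The matrix $\smat uw0{-u}\in M_2(D)$ is similar to both $J(u)$ and $J(-u)$ in each of the following cases:
\begin{enumerate}
\item[{\rm (a)}] ${\rm char}\,F\ne2$ and $\spec(u)\cap\spec(-u)=\emptyset$;
\item[{\rm (b)}] ${\rm char}\,F=2$, $u$ is regular, and $w\notin[u,D]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), all three matrices are similar to $\diag(u,-u)$. In case (b), a unipotent conjugation changes $w$ by an arbitrary element of $[u,D]$. We may thus assume that $0\ne w\in F(u)$, and then we conjugate by $\diag(w^{-1},1)$.
\end{proof}

The next proof includes a form of the Amitsur--Rowen theorem \cite{AR} that an element of reduced trace zero is a sum of two commutators.

\begin{lemma}\label{two}
Let $T\in M_2(D)$ have reduced trace zero and nonzero $(2,1)$ entry. There are regular $u,v\in D$ such that, for generic $(\mu,\nu)\in F^2$, $T$ is the sum of a matrix similar to $J(u+\mu)$ and a matrix similar to $J(v+\nu)$.
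\end{lemma}

\begin{proof}
The matrix $T$ is similar to $\smat0b1\tau$ for some $b,\tau\in D$ with $\Trd\tau=0$. Hence, for every $x\in D$, it is similar to
$$
T(x)=\mat x{w(x)}1{\tau-x},\qquad w(x)=b+x\tau-x^2.
$$
Choose regular $g,h\in D^\times$ that generate $D$ and satisfy $\Trd(g^{-1})\ne0$ and $\Trd h\ne0$. These conditions hold generically, as one sees over $\bar F$. Consider the linear map
$$
(u,v)\mapsto(u-g^{-1}ug)+(v-h^{-1}vh).
$$
The orthogonal complement of its image for the reduced trace form is the common centralizer of $g$ and $h$, which is $F$. So some pair $(u,v)$ is mapped to $\tau$. Adding generic scalar multiples of $g$ to $u$ and of $h$ to $v$, we can make $u$ and $v$ regular.

With $u'=u+\mu$, $v'=v+\nu$, and $x=u'+v'$, we have
$$
T(x)=\mat{u'}{w(x)}0{-g^{-1}u'g}+\mat{v'}01{-h^{-1}v'h}.
$$
The summands are similar to $\smat{u'}{w(x)g^{-1}}0{-u'}$ and $\smat{-v'}h0{v'}$. If ${\rm char}\,F\ne2$, then Lemma \ref{J}(a) applies for generic $(\mu,\nu)$. If ${\rm char}\,F=2$, note that $\Trd(w(x)g^{-1})$ is a polynomial in $\mu+\nu$ with leading coefficient $-\Trd(g^{-1})\ne0$. So, generically, neither $w(x)g^{-1}$ nor $h$ is a commutator, and Lemma \ref{J}(b) applies.
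\end{proof}

Now fix $B\in M_r(D)$ such that $\rank(B-\lambda I)\ge k$ for all $\lambda\in F$. Let $\DD$ be the set of differences of two matrices similar to $B$; it is closed under similarity. By Lemma \ref{pairs}, $D^r$ has a basis
$$w_1,\dots,w_k,\ Bw_1,\dots,Bw_k,\ z.$$
Here and below, $z$ and the corresponding $1\times1$ blocks are to be omitted if $r$ is even. Let $a_{ji}$ be the coefficient of $Bw_j$ in $B^2w_i$. We call $(u_1,\dots,u_k)\in D^k$ {\em admissible} if
\begin{itemize}
\item the sets $\spec(u_i)\cup\spec(-u_i)$ are pairwise disjoint and do not contain $0$;
\item if ${\rm char}\,F\ne2$, then $\spec(u_i)\cap\spec(-u_i)=\emptyset$ for each $i$;
\item if ${\rm char}\,F=2$, then $u_i$ is regular and $a_{ii}-u_i\notin[u_i,D]$ for each $i$.
\end{itemize}
If the $u_i$ are regular, then $(u_1+\mu_1,\dots,u_k+\mu_k)$ is admissible for generic $(\mu_i)\in F^k$. For the last condition this follows from $1\notin[u_i,D]$.

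\begin{lemma}\label{diff}
If $(u_1,\dots,u_k)$ is admissible, then $J(u_1)\oplus\dots\oplus J(u_k)\oplus0\in\DD$.
\end{lemma}

\begin{proof}
Define $N$ by $N(Bw_i)=w_iu_i$ and $Nw_i=Nz=0$. Then $N^2=0$. Put $u=\diag(u_1,\dots,u_k)$ and $a=(a_{ji})$. In our basis,
$$
(I+N)B(I-N)-B=NB-BN-NBN=
\left[\begin{matrix}u&ua-u^2&*\\0&-u&0\\0&0&0\end{matrix}\right].
$$
Conjugation by a block unipotent matrix subtracts $uY+Yu$ from the $(1,2)$ block and $uY'$ from the $(1,3)$ block, with $Y$ and $Y'$ arbitrary. By the first admissibility condition, we can clear in this way the $(1,3)$ block and the off-diagonal entries of the $(1,2)$ block. After a permutation of the basis, what remains is the direct sum of $0$ and the matrices $\smat{u_i}{u_i(a_{ii}-u_i)}0{-u_i}$. Since $u_i[u_i,D]=[u_i,D]$, Lemma \ref{J} completes the proof.
\end{proof}

\begin{theorem}\label{class}
Let $B\in M_r(D)$ satisfy $\rank(B-\lambda I)\ge\lfloor r/2\rfloor$ for all $\lambda\in F$. Let $T$ be either noncentral with $\Trd T=0$, or central with $rT=0$. Then $T=B_1-B_2+B_3-B_4$ with each $B_i$ similar to $B$.
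\end{theorem}

\begin{proof}
Let $T$ be noncentral, and in the form given by Lemma \ref{diagonal}. Its diagonal then consists of $2\times2$ blocks $T_1,\dots,T_k$ as in Lemma \ref{two}, followed by $0$ if $r$ is odd. Choosing all the scalar shifts generically, we get $T_i=S_i+S_i'$ with $S_i$ similar to $J(u_i)$ and $S_i'$ similar to $J(v_i)$, where both $(u_i)$ and $(v_i)$ are admissible. Thus $T=S+S'$, where $S$ is block upper triangular with diagonal blocks $S_1,\dots,S_k,0$, and $S'$ is block lower triangular with diagonal blocks $S_1',\dots,S_k',0$. Each of $S,S'$ is similar to its block diagonal part, and so lies in $\DD$ by Lemma \ref{diff}.

The case $T=0$ is trivial. Let $T=\lambda I\ne0$, so that $p={\rm char}\,F$ divides $r$. If $p=2$, choose $(u_i)$ such that both $(u_i)$ and $(u_i+\lambda)$ are admissible, and use $J(u_i)+J(u_i+\lambda)=\lambda I_2$. If $p$ is odd, choose a union $\Sigma\subseteq F$ of $r/p$ cosets of $\mathbb F_p\lambda$ such that $\Sigma=-\Sigma$. Let $S$ be diagonal with the elements of $\Sigma$ as its entries. Then $S\in\DD$ by Lemmas \ref{J}(a) and \ref{diff}. Also $\lambda I-S\in\DD$, because it is similar to $S$.
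\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $X$ be a variable not occurring in $f$. Then $[f,X]$ is not an identity of the matrix algebra $\A\otimes_F\bar F$. By Amitsur's theorem, its determinant is a nonzero polynomial function. Since $F$ is infinite, there are $B\in f(\A)$ and $Y\in\A$ with $[B,Y]$ invertible. For every $\lambda\in F$,
$$r=\rank[B-\lambda I,Y]\le2\rank(B-\lambda I).$$
(This takes the place of \cite[Theorem 3.8]{B} in the argument of \cite{BS}.) Now apply Theorem \ref{class}. If ${\rm char}\,F$ does not divide the degree of $D$, then a central $T$ with $\Trd T=0$ satisfies $rT=0$.
\end{proof}

\section{Proof of Theorem \ref{main4}}\label{s4}

We will show that if $T$ is a linear combination of four values of a $2$-central polynomial, then $T+wTw^{-1}$ is a commutator for a certain $w$. Our example is designed to make this impossible. Controlling subfields by means of twisted Laurent series goes back to Amitsur \cite{A}; see also \cite{AS}. The first element of reduced trace zero in a division algebra that is not a commutator was found recently by Jang \cite{J}, in a different Laurent series algebra and by a different argument. For the facts on Henselian fields used below, see \cite{EP}.

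Let $\zeta\in\C$ be a primitive ninth root of unity, let $\omega=\zeta^3$, and let $K$ be the field $\C((\alpha))((\beta))$. Form the twisted Laurent series division rings
$$\Delta_0=K((x))((y)),\qquad\Delta=\Delta_0((t)),$$
where $t$ is central and
$$
x\alpha=\alpha x,\quad y\beta=\beta y,\quad x\beta=\omega\beta x,\quad\alpha y=\omega y\alpha,\quad xy=\zeta yx.
$$
The {\em type} of a monomial $\alpha^p\beta^qx^ry^st^u$ is $(3p+r,3q+s)\in(\Z/9\Z)^2$. Monomials of types $(i,l)$ and $(i',l')$ commute up to the factor $\zeta^{il'-li'}$. So the center $Z$ of $\Delta$ consists of the series in monomials of type $0$, and $\Delta$ has degree $9$. The reduced trace $\Trd$ of a series is $9$ times its part of type $0$. The same description applies to $\Delta_0$, whose center we denote by $Z_0$.

Order the monomials lexicographically by $(u,s,r,q,p)$. The leading monomial defines a valuation on $\Delta$, for which $Z$ is Henselian with residue field $\C$. We also use the coarser valuation given by $(u,s,r)$. Its valuation ring $\OO$ has residue field $K$, and we write $\overline X\in K$ for the residue of $X\in\OO$. The following two facts are immediate.
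\begin{enumerate}
\item[(i)] Each inner automorphism of $\Delta$ preserves $\OO$ and acts on $K$ as conjugation by some $x^ry^s$. It thus multiplies each $\alpha^p\beta^q\in K$ by a cube root of unity.
\item[(ii)] If $X\in\OO$, then $\Trd X\in\OO$, and $\overline{\Trd X}$ is $9$ times the part of $\overline X$ with $p\equiv q\equiv0\pmod3$.
\end{enumerate}
Put $\Lambda=\{\alpha,\beta,\alpha\beta,\alpha\beta^2\}$.

\begin{lemma}\label{subfield}
Let $M$ be an extension field of $Z$ of degree $9$ that has a $Z$-embedding into $\Delta$. There are $z\in M$ and $\mu\in\Lambda$ such that, for every $Z$-embedding $\varphi\colon M\to\Delta$, we have $\varphi(z)\in\OO$ and $\mu\overline{\varphi(z)}$ is a cube root of unity.
\end{lemma}

\begin{proof}
View $M$ inside $\Delta$. As $Z$ is Henselian with residue field $\C$, the extension $M/Z$ has ramification index $9$. So the types of the leading monomials of elements of $M^\times$ form a subgroup of order $9$ in $(\Z/9\Z)^2$. The types of the elements of $\Lambda$ generate the four subgroups of order $3$ in $(\Z/9\Z)^2$. Therefore $M$ contains an element $z$ with leading term $\mu^{-1}$ for some $\mu\in\Lambda$. Now $\mu^3\in Z$, and $\mu^3z^3$ is a cube in $M$ by Hensel's lemma. We may thus assume that $z^3=\mu^{-3}$. Then $\varphi(z)^3=\mu^{-3}$ for every $\varphi$, which gives the claim.
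\end{proof}

Let $k'=Z_0(t)$ and $E=\Delta_0\otimes_{Z_0}k'\subseteq\Delta$. This is a division algebra of degree $9$ over $k'$, and $E\otimes_{k'}Z=\Delta$. Let $\iota$ be the automorphism of $E$ that fixes $\Delta_0$ and sends $t$ to $1-t$, and let $k$ be its fixed field in $k'$. Our algebra is
$$
D=E((j)),\qquad jX=\iota(X)j\quad(X\in E).
$$
Its center is $F=k((j^2))$ and its degree is $18$. By the {\em order} of a nonzero element of $D$ we mean the least exponent of $j$ occurring in it. Our commutator is
$$
T=\bigl[(1-t)x+ty,\ (1-t)x^{-1}(\beta+\alpha\beta+\alpha\beta^2)+ty^{-1}\alpha\bigr]\in E.
$$
Setting $t=0$ and $t=1$, we see that $T$ and $\iota(T)$ lie in $\OO$, with
\begin{equation}\label{res}
\overline T=(1-\omega^2)(\beta+\alpha\beta)+(1-\omega)\alpha\beta^2,\qquad\overline{\iota(T)}=(1-\omega)\alpha.
\end{equation}

\begin{lemma}\label{noncomm}
If $w\in D$ has odd order, then $U=T+wTw^{-1}$ is not a commutator in $D$.
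\end{lemma}

\begin{proof}
The series $U$ involves no negative powers of $j$, and its constant term is $U_0=T+c\,\iota(T)c^{-1}$ for some $c\in E^\times$. Also, $\iota(U_0)=\iota(T)+\iota(c)T\iota(c)^{-1}$. By \eqref{res} and (i),
\begin{equation}\label{res2}
\overline{U_0}=\sum_{\mu\in\Lambda}\gamma_\mu\mu,\qquad
\overline{\iota(U_0)}=\sum_{\mu\in\Lambda}\omega_\mu\gamma_\mu\mu,
\end{equation}
where $0\ne\gamma_\mu\in\C$ and $\omega_\mu^3=1$.

Suppose that $U=[g,h]$, and let $L$ be a maximal subfield of $D$ containing $g$. Then $Uz=[g,hz]$ for all $z\in L$. The additive map
$$\sum_iX_ij^i\mapsto\Trd X_0+\Trd\iota(X_0)$$
vanishes on commutators of $D$. Hence
\begin{equation}\label{orth}
\Trd(U_0z)+\Trd\bigl(\iota(U_0)\iota(z)\bigr)=0\qquad(z\in L_0),
\end{equation}
where $L_0\subseteq E$ is the residue field of $L$ for the $j$-adic valuation. The field $F$ is complete and $L/F$ has ramification index at most $2$. So $[L_0:k]$ is $18$ or $9$.

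Let $[L_0:k]=18$. The subfield $L_0k'$ of $E$ has degree at most $18$ over $k$, so $k'\subseteq L_0$. Applying \eqref{orth} to $z$ and to $tz$ gives $\Trd(U_0z)=0$ for all $z\in L_0$. By linearity this holds for all $z$ in the subfield $M=L_0\otimes_{k'}Z$ of $\Delta$, which has degree $9$ over $Z$. However, for $z$ and $\mu$ from Lemma \ref{subfield}, (ii) and \eqref{res2} show that $\overline{\Trd(U_0z)}$ is $9\gamma_\mu$ times a cube root of unity. This is a contradiction.

Let $[L_0:k]=9$. Then $L_0$ and $k'$ are linearly disjoint over $k$. So $M=L_0\otimes_kZ$ has $Z$-embeddings $\varphi,\psi$ into $\Delta$, extending the inclusion of $L_0$ and $\iota|_{L_0}$, respectively. By \eqref{orth} and linearity,
$$\Trd\bigl(U_0\varphi(z)\bigr)+\Trd\bigl(\iota(U_0)\psi(z)\bigr)=0\qquad(z\in M).$$
For $z$ and $\mu$ from Lemma \ref{subfield}, the residue of the left side is $9\gamma_\mu$ times a sum of two cube roots of unity. Such a sum is never zero, and we again have a contradiction.
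\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Since $18$ is twice an odd number, there is a $2$-central polynomial $f$ for $M_{18}(\C)$ \cite[Section 2]{KMR}. Its minimal polynomial in ${\rm UD}_{18}$ is quadratic without linear term, so its trace is zero. Extending scalars to $\bar F$, we see that $f$ is noncentral on $D$ and that its values on $D$ have central squares and reduced trace zero.

Suppose that $T=b_1+b_2+b_3+b_4$, where the $b_i$ are scalar multiples of such values. Put $S=b_1+b_2$ and $S'=b_3+b_4$. We claim that some $w\ne0$ anticommutes with $S$. If $[b_1,b_2]\ne0$, this commutator will do, as it anticommutes with both $b_1$ and $b_2$. Otherwise $F(b_1,b_2)$ is a field whose degree divides both $4$ and $18$. Then $S^2\in F$, and $S$ is either zero or noncentral. We take $w=j$ in the first case, and any nonzero $[S,X]$ in the second. Likewise, some $w'\ne0$ anticommutes with $S'$.

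We can take $w$ of odd order. Indeed, let $S\ne0$. If $w$ and $S$ both had even order, their leading coefficients would be anticommuting elements of $E^\times$. Taking reduced norms shows this to be impossible, since $E$ has odd degree. So $w$ or $wS$ has odd order, and both anticommute with $S$.

With $g=ww'$ we now obtain
$$
T+wTw^{-1}=S'+wS'w^{-1}=S'-gS'g^{-1}=[S'g^{-1},g],
$$
contrary to Lemma \ref{noncomm}.
\end{proof}

\section{Related results and open problems}\label{s5}

\subsection{Two values versus three}
Let $F$, $\A$, $f$, and $d$ be as in Theorem \ref{main}. If $d=n$, then every trace zero matrix is a difference of two values of $f$ \cite[Lemma 3.1]{BV}. For every other $d$ that occurs, three values may be needed even for trace zero matrices.

\begin{proposition}
If $d<n$, then there is a central polynomial $h$ such that $T=\diag(1,\dots,1,1-n)$ is not a linear combination of two values of $hf$.
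\end{proposition}

\begin{proof}
Let $P$ be as in the proof of Theorem \ref{main}. Choose a central polynomial $h$ that is the product of the discriminant of $P$ and a central polynomial. Every nonzero value of $hf$ is then diagonalizable with $d$ eigenvalues, each of multiplicity $n/d\ge2$. Suppose that $T=A_1+A_2$, where the $A_i$ are multiples of values. Both are nonzero, as $T$ has a simple eigenvalue. The matrices $I-A_1$ and $A_2$ differ by the rank one matrix $I-T$, whose kernel meets all their eigenspaces. They therefore have the same eigenvalues, and hence the same trace. But $\tr(I-T)=n\ne0$.
\end{proof}

\subsection{The remaining cases}
By Theorem \ref{main2}, the next question is equivalent to asking whether ${\rm UD}_n$ has a subfield that is quadratic over its center.

\begin{question}
Let $n$ be divisible by $8$. Is $W_{M_n(\C)}$ equal to $4$?
\end{question}

The central elements left out of Theorem \ref{main3} are sums of three elements of $f(\A)-f(\A)$, as one sees by first subtracting a noncentral difference of two similar values.

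\begin{question}
Does Theorem \ref{main3} hold for all central elements of reduced trace zero when ${\rm char}\,F$ divides the degree of $D$?
\end{question}

Finally, it is asked in \cite{BM} whether the Waring constants of finite-dimensional division algebras over a given field are bounded. Theorem \ref{main4} shows that such a bound, if it exists, cannot in general be smaller than $5$.

\end{document}
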